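\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\H{\mathbb H}
\def\FF{\mathcal F}
\def\JJ{\mathcal J}
\def\AA{\mathcal A}
\def\dist{\operatorname{dist}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]

\title[Baker domains in higher dimensions]{Baker domains and wandering domains of uniformly quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct uniformly quasiregular self-maps of $\R^n$, for every $n\geq 3$,
with Baker domains and with escaping wandering domains. A half-space can be
a Baker domain. In contrast to Baker's theorem in the plane, a Baker domain
need not be simply connected: it can be homeomorphic to $\Omega\times\R$ for any
periodic domain $\Omega\subset\R^{n-1}$. The method is a version of a planar
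surgery of Bergweiler and Zheng which does not need the measurable Riemann
mapping theorem.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{intr}
A quasiregular map $f:\R^n\to\R^n$ is \emph{uniformly quasiregular} if the
dilatations of its iterates $f^k$ have a common bound. It is of
\emph{transcendental type} if it has an essential singularity at~$\infty$.
For uniformly quasiregular maps the \emph{Fatou set} $\FF(f)$ and the
\emph{Julia set} $\JJ(f)$ are defined by normality, as for entire functions.
If $f$ is of transcendental type, an invariant component of $\FF(f)$ in which
$f^k\to\infty$ is a \emph{Baker domain}. A component whose iterates lie in
pairwise distinct components is a \emph{wandering domain}.

In the plane, the first examples of these two kinds of components are due to
Fatou~\cite{Fatou} and Baker~\cite{Baker1976}. Baker~\cite{Baker1975} also
proved that Baker domains of entire functions are simply connected. If the
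function is injective in such a domain, then it is conformally conjugate there
to a translation or a dilation of a half-plane. Both cases occur;
see~\cite{BaranskiFagella,EremenkoLyubich,Herman}. Bergweiler and
Zheng~\cite{BergweilerZheng} obtained further kinds of Baker domains from
these by quasiconformal surgery.

Much less is available for $n\geq 3$. The results closest to ours are the
following.
\begin{itemize}
\item[(1)] Uniformly quasiregular maps of finite degree were constructed by
Iwaniec and Martin~\cite{IwaniecMartin} and by Mayer~\cite{Mayer}. Their
attracting and parabolic dynamics is studied in~\cite{Fletcher,HMM}. Examples
with infinitely many Fatou components were found
recently~\cite{FletcherMartin,MartinPeltonen}.
\item[(2)] Nicks and Sixsmith~\cite{NicksSixsmith} constructed a quasiregular
map of $\R^3$ of transcendental type with an invariant domain in which the
iterates tend to~$\infty$. Their bound on the dilatation of the iterates
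holds only locally in that domain.
\item[(3)] Burkart, Fletcher and Nicks~\cite{BFN} constructed a quasiregular
map of $\R^3$ of transcendental type with wandering quasi-Fatou components,
without a bound on the dilatation of the iterates.
\end{itemize}
Nicks and Sixsmith also extended the classical estimates for the rate of
escape in a Baker domain to uniformly quasiregular maps, but left open whether
any such map in dimension $n\geq 3$ has a Baker domain. Indeed, as noted
in~\cite{BergweilerNicks,FletcherNicks,NicksSixsmith}, no uniformly quasiregular
map of transcendental type was known to those authors at all.

We show that Baker domains exist in all dimensions, and that both planar models
can be realized exactly. We write $x=(x',x_n)$ with $x'\in\R^{n-1}$, denote
the unit vectors by $e_1,\dots,e_n$, and put $\tau(x)=x+e_1$.

\begin{thm}\label{thm1}
Let $n\geq 3$ and let $A(x)=x+e_1$ or $A(x)=2x$. Then there exists a uniformly
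quasiregular map $f:\R^n\to\R^n$ of transcendental type such that the
half-space $\{x:x_n<0\}$ is a Baker domain of $f$ in which $f=A$.
\end{thm}

In the case of the translation the shape of the domain is largely at our disposal.

\begin{thm}\label{thm2}
Let $n\geq 3$ and let $u,v:\R^{n-1}\to\R$ be Lipschitz functions which have
period $1$ in the first variable and satisfy $u\leq v$. We also allow
$u\equiv-\infty$. Then there exists a uniformly quasiregular map
$f:\R^n\to\R^n$ of transcendental type such that
\[
f(x)=\tau(x)\quad\text{if}\quad u(x')\leq x_n\leq v(x'),
\]
and such that the graphs of $u$ and $v$ lie in $\JJ(f)$. In particular, every
component of $\{x:u(x')<x_n<v(x')\}$ is a component of $\FF(f)$.
\end{thm}

It follows that Baker's theorem on simple connectivity fails in every dimension
greater than two, and that escaping wandering domains occur as well.

\begin{thm}\label{thm3}
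Let $n\geq 3$ and let $\Omega\subset\R^{n-1}$ be a domain.
\begin{itemize}
\item[(a)] If $\Omega+e_1=\Omega$, then some uniformly quasiregular self-map of
$\R^n$ has a Baker domain homeomorphic to $\Omega\times\R$.
\item[(b)] For arbitrary $\Omega$, some uniformly quasiregular self-map of $\R^n$
has a bounded wandering domain homeomorphic to $\Omega\times\R$ in which the
iterates tend to~$\infty$.
\end{itemize}
In both cases the map is a translation in the domain and in its iterates.
\end{thm}

For example, $\Omega=\R^2\setminus\Z^2$ gives a Baker domain in $\R^3$ whose
fundamental group is free of infinite rank, and an annulus gives a wandering
solid torus. All three theorems are deduced from one result on surgery, which
we state next.

\section{Surgery in higher dimensions}\label{surgery}
Bergweiler and Zheng~\cite{BergweilerZheng} modify an entire function in a
half-strip which lies across the direction of motion in a Baker domain. They
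insert a function of the form $z+c+\exp(e^{-z}-L)$ there and interpolate near the
boundary. No orbit meets the region of interpolation twice, so Shishikura's
lemma~\cite{Shishikura} produces a new entire function.

For $n\geq 3$ two things are missing. There is no measurable Riemann mapping
theorem, and by Liouville's theorem the inserted map cannot be conformal.
Orbits which return to the modified region infinitely often therefore
accumulate distortion. We retain the principle that the rough part of the
modification is met at most once, which also underlies the conformal traps
of~\cite{IwaniecMartin}. We arrange in addition that returning orbits are
confined to thin neighborhoods of curves. Along a curve the distortion can be
removed by hand. Doing this at all levels gives a topological conjugacy to a
uniformly quasiregular map.

Fix $\lambda\geq 1$ and $0<\theta<\pi/2$, and let
$\Gamma=\{x:x_n\geq|x|\cos\theta\}$. A \emph{standard tube} is a set
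\[
V=\{x:\dist(x,\ell)<2\},\qquad \ell=\{se_1+\gamma(s)e_n:s\geq 0\},
\]
where $\gamma:\R\to\R$ is smooth, $\gamma(0)=0$, $|\gamma'|\leq\lambda$ and
$|\gamma''|\leq 1$. Its \emph{shadow} is $W=V+\Gamma$. If $\sigma$ is a
sense-preserving similarity of ratio $r\leq 1$, we call $\sigma(V)$ a
\emph{tube} of \emph{width} $r$, with \emph{tip} $\sigma(0)$ and shadow
$\sigma(W)$.

\begin{thm}\label{thm4}
Let $n\geq3$ and let $A$ be a sense-preserving similarity of $\R^n$ of ratio at
least~$1$. Let $(V_j)$ be a non-empty, locally finite family of pairwise
disjoint tubes, with widths $r_j$, tips $\xi_j$ and shadows $W_j$. Suppose that
\begin{equation}\label{once}
A^k(W_j)\cap V_i=\emptyset\quad\text{for all } i,j \text{ and all } k\geq 1.
\end{equation}
Then there exist a uniformly quasiregular map $f:\R^n\to\R^n$ of transcendental
type and $C>0$ such that
\begin{itemize}
\item[(a)] $f=A$ outside $\bigcup_j\bigcup_{k\geq 0}A^{-k}(V_j)$;
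\item[(b)] for all $j$ and all $k\geq 0$, the set $\JJ(f)$ meets
$A^{-k}(B(\xi_j,\varrho_j))$, where
\[
\varrho_j=Cr_j\log\left(3+|A^{-1}(\xi_j)-\xi_j|/r_j\right).
\]
\end{itemize}
\end{thm}

In the applications the points given by (b) will accumulate on the whole
boundary of a prescribed domain. This way of fixing the boundary of a Fatou
component is borrowed from planar constructions by approximation;
see~\cite{BocThaler,EremenkoLyubich}.

\section{Preliminary lemmas}\label{prelims}
For an invertible matrix $B$ put $\kappa(B)=\|B\|\,\|B^{-1}\|$. A locally
Lipschitz map $f$ with $\det Df>0$ and $\kappa(Df)\leq K$ almost everywhere is
quasiregular, with dilatation at most $K^{n-1}$. We use the following standard
facts; see~\cite[Theorems~III.1.11 and~VI.8.6]{Rickman}.

\begin{lem}\label{compact}
A locally uniformly bounded family of $K$-quasiregular maps is equicontinuous.
A locally uniform limit of $K$-quasiregular maps is $K$-quasiregular or constant.
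\end{lem}

For a $C^2$ local diffeomorphism $\Psi$ we put
\[
N(\Psi)=\sup_{|p|=|q|=1}\left|(D\Psi)^{-1}D^2\Psi(p,q)\right|.
\]
This function is unchanged if $\Psi$ is postcomposed with a similarity.
By the chain rule,
\begin{equation}\label{chain}
N(\Psi\circ\psi)\leq\kappa(D\psi)\,\|D\psi\|\,\bigl(N(\Psi)\circ\psi\bigr)+N(\psi).
\end{equation}

The next lemma removes distortion along a ray. It is essential that the bounds
in~\eqref{straight} do not depend on~$K$.

\begin{lem}\label{straighten}
For $K\geq 1$ there exist $L>1$, $M\geq 1$ and $\delta>0$, depending only on $n$
and~$K$, with the following property. Let $T$ and $T^*$ be the open
neighborhoods of radii $1$ and $L$ of a ray $\{a\}\times[t_*,\infty)$. Let
$\Psi:T^*\to\R^n$ be a $C^2$ map with $\det D\Psi>0$, $\kappa(D\Psi)\leq K$ and
$N(\Psi)\leq\delta$. Then there is a $C^1$ diffeomorphism $\alpha$ of $\R^n$,
smooth in $T$ and equal to the identity outside $T^*$, such that
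$\|D\alpha\|$, $\|(D\alpha)^{-1}\|$ and $|\alpha(y)-y|$ are at most $M$ and
\begin{equation}\label{straight}
\kappa(D(\Psi\circ\alpha))\leq 2,\quad N(\Psi\circ\alpha)\leq 1\quad\text{in } T.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $a=0$ and $t_*=0$. Implied constants depend only on $n$
and~$K$.

Let $\det B>0$. The Gram--Schmidt process, started at the last column, gives a
unique lower triangular matrix $\Delta(B)$, with positive diagonal and last
column $e_n$, such that $B\Delta(B)$ is a positive multiple of a rotation. The
map $\Delta$ is smooth and homogeneous of degree~$0$. If $\kappa(B)\leq K$, then
$\Delta(B)$ and its inverse have norm at most~$K$. The closed convex hull
$\mathcal K$ of these matrices $\Delta(B)$ is compact and contains $I$. It
consists of lower triangular matrices with last column $e_n$ and diagonal
entries at least $1/K$.

Put $t^+=\max\{t,0\}$ and $\Delta_0(t)=\Delta(D\Psi(0,t^+))$. As
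$N(\Psi)\leq\delta$, the function $\Delta_0$ has Lipschitz constant $O(\delta)$.
Convolution with a fixed mollifier gives a smooth function
$\Delta_1:\R\to\mathcal K$ for which $\Delta_1-\Delta_0$, $\Delta_1'$ and
$\Delta_1''$ are $O(\delta)$. Choose a smooth $\zeta:[0,\infty)\to[0,1]$ with
$\zeta=1$ on $[0,1]$, $\zeta=0$ on $[L,\infty)$ and $|\zeta'(r)|\leq 2/(r\log L)$.
Let $d(y)$ be the distance from $y=(z,t)$ to the ray, and put
\[
\alpha(y)=y+\zeta(d(y))\,(\Delta_1(t)-I)(z,0).
\]
Since $|z|\leq d(y)$ and $\Delta_1e_n=e_n$, we have
\[
D\alpha=(1-\zeta)I+\zeta\Delta_1+O(1/\log L)+O(\delta L).
\]
The main term lies in $\mathcal K$. If we take first $L$ large and then $\delta$
small, $D\alpha$ has positive determinant and is bounded together with its
inverse. Also $|\alpha(y)-y|=O(L)$. Thus $\alpha$ is a proper local
diffeomorphism of $\R^n$, and hence a diffeomorphism. In particular
$\alpha(T^*)=T^*$.

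For $y\in T$ we have $D\alpha(y)=\Delta_0(t)+O(\delta)$ and
$D^2\alpha(y)=O(\delta)$, and $\alpha(y)$ has distance $O(1)$ from $(0,t^+)$.
Integrating $N(\Psi)\leq\delta$ along the segment between these two points,
which lies in $T^*$, we get $D\Psi(\alpha(y))=D\Psi(0,t^+)(I+O(\delta))$. Hence
\[
D(\Psi\circ\alpha)(y)=D\Psi(0,t^+)\,\Delta_0(t)\,(I+O(\delta)),
\]
so that $\kappa(D(\Psi\circ\alpha))\leq1+O(\delta)$ in $T$. By~\eqref{chain},
$N(\Psi\circ\alpha)=O(\delta)$ in $T$. This gives~\eqref{straight} for
small~$\delta$.
\end{proof}

Let $\H=\{y=(y',t):t\geq 0\}$. We now interpolate between the identity on
$\partial\H$ and an analogue of $z+e^z$ built from a map of Zorich type. For
$n=3$ such an interpolation was given by Nicks and Sixsmith~\cite{NicksSixsmith};
the formula below works in all dimensions.

Given $P\geq 8$ and $a\in P\Z^{n-1}$, let $O_a$ be the diagonal matrix whose
$j$-th entry is $-1$ if $a_j/P$ is even and $1$ otherwise. Let $\AA$ be the
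set of those $a$ for which $\det O_a=1$. This set is infinite and contains
$a_0=(P,\dots,P)$.

\begin{lem}\label{fold}
There exist a Lipschitz map $h=(h',h_n):\R^{n-1}\to\R^n\setminus\{0\}$, a locally
Lipschitz map $Z:\H\to\R^n$ and $C=C(n,P)$ with the following properties.
\begin{itemize}
\item[(i)] $Z(y',0)=0$, $|Z(y)|\leq Ce^t$, and $Z(y)=e^th(y')$ for $t\geq\log 4$.
\item[(ii)] The map $G(y)=(y',0)+Z(y)$ satisfies $\|DG\|\leq Ce^t$ and
$\det DG\geq e^{nt}/C$ almost everywhere. So does $Z$ for $t\geq\log 4$.
\item[(iii)] $h(a+z)=(O_az,1)$ for $a\in\AA$ and $|z|\leq 1$. At all other points
$h_n\leq|h'|$.
\end{itemize}
\end{lem}

\begin{proof}
We first work with period $2$ and rescale at the end. For $0\leq\mu\leq\frac12$
let $\phi_\mu$ be the odd function with $\phi_\mu(s+2)=\phi_\mu(s)+2$ and
\[
\phi_\mu(s)=-3s\quad(0\leq s\leq\mu),\qquad
\phi_\mu(s)=1-\frac{(1-s)(1+3\mu)}{1-\mu}\quad(\mu\leq s\leq 1).
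\]
For $w\in\R^{n-1}$ put $d_\mu(w)=\min_j|\dist(w_j,2\Z)-\mu|$. Let
$\varepsilon_\mu(w)=\pm1$ according to whether the number of $j$ with
$\dist(w_j,2\Z)<\mu$ is even or odd. The map
\begin{equation}\label{G1}
(w,\mu)\mapsto\bigl(\phi_\mu(w_1),\dots,\phi_\mu(w_{n-1}),\,
\varepsilon_\mu\min\{\mu/4,d_\mu\}\bigr)
\end{equation}
is Lipschitz, since $\varepsilon_\mu$ changes sign only where $d_\mu=0$. It equals
$(w,0)$ for $\mu=0$.

To estimate its Jacobian $J$ we may assume by symmetry that $w\in[0,1]^{n-1}$.
We have $|\partial_s\phi_\mu|\geq 1$, and
$\prod_j\partial_s\phi_\mu(w_j)$ has the sign $\varepsilon_\mu$. So $J\geq1/4$
where $d_\mu>\mu/4$. Where $d_\mu=|w_j-\mu|<\mu/4$, the last coordinate
of~\eqref{G1} is $\varepsilon'(w_j-\mu)$, with $\varepsilon'$ the sign of
$\prod_{i\neq j}\partial_s\phi_\mu(w_i)$. Therefore
\[
J=-(\partial_s\phi_\mu+\partial_\mu\phi_\mu)(w_j)
\prod_{i\neq j}|\partial_s\phi_\mu(w_i)|.
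\]
The factor in front of the product is $3$ if $w_j<\mu$. If $\mu<w_j<5\mu/4$, it is
\[
\frac{4(1-w_j)-(1+3\mu)(1-\mu)}{(1-\mu)^2}\geq 3-7\mu+3\mu^2\geq\frac14 .
\]
Thus $J\geq 1/4$ almost everywhere.

Let $q$ be the odd function of period $2$ with $q(s)=\dist(s,\Z)$ on $[0,1]$,
so that $\phi_{1/2}(s)=s-4q(s)$. For $\nu\geq 4$ and $c\in\{0,1\}$ consider
\begin{equation}\label{G2}
(w,\nu)\mapsto (cw,0)+\nu\bigl(-q(w_1),\dots,-q(w_{n-1}),\,
\tfrac14\varepsilon_{1/2}\min\{\tfrac18,d_{1/2}\}\bigr).
\end{equation}
For $c=1$ and $\nu=4$ this agrees with~\eqref{G1} at $\mu=\frac12$. Again let
$w\in[0,1]^{n-1}$. The number $c-\nu q'(w_j)$ has modulus at least $\nu/2$ and is
negative exactly if $w_j<\frac12$. So the Jacobian of~\eqref{G2} is at least
$(\nu/2)^{n-1}/32$ where $d_{1/2}>\frac18$. Where
$d_{1/2}=|w_j-\frac12|<\frac18$, it equals
$\frac14\prod_{i\neq j}|c-\nu q'(w_i)|$ times
\[
(c-\nu q'(w_j))(w_j-\tfrac12)+\nu q(w_j)=c(w_j-\tfrac12)+\tfrac\nu2\geq\tfrac\nu4 .
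\]

Now put $w=y'/P$. Use~\eqref{G1} with $\mu=t/(2\log 4)$ for $0\leq t\leq\log 4$,
and~\eqref{G2} with $c=1$ and $\nu=e^t$ for $t\geq\log4$. Multiply the first
$n-1$ coordinates of the image by $P$ and the last one by $32$. This defines
$G$ and hence $Z$, with
\[
h(y')=\bigl(-Pq(w_1),\dots,-Pq(w_{n-1}),\,\varepsilon_{1/2}(w)\min\{1,8d_{1/2}(w)\}\bigr).
\]
The estimates above give (i) and (ii), the case $c=0$ corresponding to $Z$.
Finally, $|h'|=\dist(y',P\Z^{n-1})$ and $h_n\leq 1$, while
$h(a+z)=(O_az,\det O_a)$ for $a\in P\Z^{n-1}$ and $|z|\leq 1$. This gives (iii)
and shows that $h\neq0$.
\end{proof}

The next lemma provides the map that we insert in a tube. Given $t_*$ and $L$,
we write $T_a$ and $T_a^*$ for the open neighborhoods of radii $1$ and $L$ of the
ray $\{a\}\times[t_*,\infty)$.

\begin{lem}\label{implant}
There exist $C_0,C_1\geq1$, depending only on $n$, $\lambda$ and $\theta$, with
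the following property. Given $L>1$, put $P=2L+8$. Then there exist $t_*>L$ and
$K_0$ such that for all large $R$ and every standard tube $V$, with shadow $W$,
the following hold.
\begin{itemize}
\item[(i)] There is a smooth sense-preserving embedding $\Lambda$ of $\H$ onto
a closed set $X$, with $\Lambda(0)=0$ and $X+B(0,1)\subset V$, such that
\[
\kappa(D\Lambda)\leq C_0,\quad\|D\Lambda\|\leq C_0/R,\quad N(\Lambda)\leq C_0/R.
\]
\item[(ii)] There is a locally Lipschitz quasiregular map $F:\R^n\to\R^n$, equal
to the identity outside $X$, with $\det DF>0$ and $\kappa(DF)\leq K_0$ almost
everywhere.
\item[(iii)] For $x\notin W$ the preimages of $x$ under $F$ which lie in $X$ are
exactly the points $\Lambda(\chi_a(x))$, $a\in\AA$. Here $\chi_a$ is smooth and
sense-preserving, $\chi_a(x)\in T_a$, and with $p_a=\Lambda(a,0)$ we have
\[
\kappa(D\chi_a(x))\leq C_1,\qquad
\max\{\|D\chi_a(x)\|,N(\chi_a)(x)\}\leq\frac{C_1}{|x-p_a|}.
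\]
The last coordinate of $\chi_a(x)$ is at most $\log(|x-p_a|\,|(a,R)|)$.
\end{itemize}
How large $R$ has to be does not depend on $V$.
\end{lem}

\begin{proof}
The map
\[
\Lambda_0(w)=\left(\log|w|,\ \frac{\pm w_1}{|w|+w_n},\ \frac{w_2}{|w|+w_n},\dots,
\frac{w_{n-1}}{|w|+w_n}\right)
\]
is a diffeomorphism from $\R^n\setminus(-\infty,0]e_n$ onto $\R^n$. We choose
the sign so that it preserves orientation. With
$\Theta(x)=x+\gamma(x_1)e_n$ put $\Lambda(y)=\Theta(\Lambda_0(e_n+y/R))$. Every
point of $X=\Lambda(\H)$ has distance less than $1$ from $\ell$. Since
$D\Lambda_0$ is homogeneous of degree $-1$, \eqref{chain} and the bounds on
$\gamma$ give~(i).

Put $\rho(y')=1/|(y',R)|$. Then $D\Lambda(y',0)=\rho(y')B(\omega(y'))$. Here
$\omega(y')$ consists of the unit vector $\rho(y')(y',R)$ and the value of
$\gamma'$ at $-\log(R\rho(y'))$, and $B$ is a fixed smooth function on the
product of the closed upper hemisphere with $[-\lambda,\lambda]$. Note that
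$\|D\omega\|=O(1/R)$ and $|\nabla\rho|\leq\rho/R$. The product is contractible
and $\det B>0$. So there is a smooth homotopy $B_s(\omega)$, $0\leq s\leq1$,
through matrices of positive determinant, with $B_0=B$ and $B_1=I$.

Choose a smooth isotopy of the unit sphere from the identity to a
diffeomorphism which maps the cap $\{w:w_n\leq|w'|\}$ into $\Gamma$. Extend it to
maps $S_s$ of $\R^n$ which are homogeneous of degree $1$, and put $S=S_1$ and
$Q_{\omega,s}=B_s(\omega)\circ S_s$.

Let $b:\R^{n-1}\to\R^{n-1}$ act in each coordinate by the continuous function
which equals $kP$ on $[kP-P/4,kP+P/4]$, for $k\in\Z$, and is linear in between.
For a large number $t_1$ let $s=s(t)$ be $0$ for $t\leq t_1$, be $1$ for
$t\geq 2t_1$, and be linear in between. With $z=(1-s)y'+sb(y')$ we define
\begin{equation}\label{defF}
F(\Lambda(y))=\Lambda(z,0)+\rho(z)\,Q_{\omega(z),s}(Z(y))\quad\text{for } y\in\H.
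\end{equation}
Then $F$ is the identity on $\partial X$, and we extend it by the identity.

In the following estimates the implied constants may depend on $P$, but not on
$t_1$, $R$ or~$V$. For $t\leq t_1$ the right side of~\eqref{defF} is
$\Lambda(y',0)+D\Lambda(y',0)Z(y)$. Hence
\[
D(F\circ\Lambda)(y)=D\Lambda(y',0)\bigl(DG(y)+O(e^t/R)\bigr).
\]
For $t\geq t_1$, as $z$ is a Lipschitz function of $y$ with constant $O(1)$,
\[
D(F\circ\Lambda)(y)=\rho(z)e^t\Bigl(DQ_{\omega,s}(Z(y))\,e^{-t}DZ(y)
+O\bigl(e^{-t_1}+1/R+1/t_1\bigr)\Bigr).
\]
By Lemma~\ref{fold}(ii), the matrices $e^{-t}DG$ and
$DQ_{\omega,s}(Z)\,e^{-t}DZ$ lie in a fixed compact set of matrices of positive
determinant. Thus (ii) holds if we fix $t_1$ large and then take $R$ large.

Put $t_*=2t_1+L$. For large $R$ the second term in~\eqref{defF} has modulus less
than $1$ when $t\leq t_*$, so that $F(\Lambda(y))\in V\subset W$. For
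$t\geq t_*$ this term is $\rho(z)S(e^th(y'))$. It lies in $\Gamma$ unless
$h_n>|h'|$. By Lemma~\ref{fold}(iii), $F(\Lambda(y))\notin W$ is therefore only
possible for $y=(a+w,t)$ with $a\in\AA$, $|w|<1$ and $t\geq t_*$. At such points
\begin{equation}\label{core}
F(\Lambda(a+w,t))=p_a+\rho(a)\,S\bigl(e^t(O_aw,1)\bigr).
\end{equation}

Conversely, let $x\notin W$ and $a\in\AA$. Then $x-p_a\notin\Gamma$ and
$|x-p_a|\geq 1$. So $\eta=S^{-1}((x-p_a)/\rho(a))$ satisfies $\eta_n>|\eta'|$ and
$|\eta|\geq R$. For large $R$ we get $\log\eta_n\geq t_*$. Hence the right side
of~\eqref{core} takes the value $x$ exactly once, namely at
\[
\chi_a(x)=\bigl(a+O_a\eta'/\eta_n,\ \log\eta_n\bigr)\in T_a .
\]
Up to a sense-preserving isometry of the image, $\chi_a(x)=\Xi(x-p_a)$ for a map
$\Xi$ depending only on $S$. This map is a smooth sense-preserving local
diffeomorphism near the closure of $\R^n\setminus\Gamma$, the origin excepted,
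and $\Xi(rx)=\Xi(x)+(\log r)e_n$ for $r>0$. This gives the estimates in (iii),
with $C_1$ independent of $L$.
\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{proof4}
Apply Lemma~\ref{straighten} with $K=2C_0C_1$ to obtain $L$, $M$ and $\delta$.
Then apply Lemma~\ref{implant} with this $L$. The sets $T_a^*$ are pairwise
disjoint and have positive distance from $\partial\H$. The number $R$ will be
chosen last.

Each $V_j$ is the image of a standard tube under a similarity $\sigma_j$. Let
$\Lambda_j$, $F_j$, $\chi_{j,a}$ and $p_{j,a}$ be the objects which
Lemma~\ref{implant} associates to this standard tube. Put
$X_j=\sigma_j(\Lambda_j(\H))$ and $D=\bigcup_jX_j$, and define
\[
f_0=A\circ\sigma_j\circ F_j\circ\sigma_j^{-1}\quad\text{in }X_j,\qquad
f_0=A\quad\text{outside }D.
\]
Then $f_0$ is quasiregular and takes some values infinitely often. We will
conjugate $f_0$ to a uniformly quasiregular map.

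We first describe the orbits which return to $D$. By~\eqref{once}, the points of
$A^{-k}(X_i)$ are exactly those which visit $D$ for the first time after $k$
steps and do so in $X_i$. For $k\geq 0$ put
$\Sigma=\sigma_j^{-1}A^{-k-1}\sigma_i$. By~\eqref{once}, $\Sigma$ maps the
standard tube $\sigma_i^{-1}(V_i)$ into the complement of $\sigma_j^{-1}(W_j)$.
So Lemma~\ref{implant}(iii) shows that
\[
f_0(\sigma_j\Lambda_j(y))=A^{-k}\sigma_i\Lambda_i(\eta)
\]
holds if and only if $y=\psi(\eta)$ for one of the maps
\begin{equation}\label{psi}
\psi=\psi_{j,a,k,i}=\chi_{j,a}\circ\Sigma\circ\Lambda_i:\H\to T_a,\qquad a\in\AA.
\end{equation}
The image of $B(\Lambda_i(\eta),1)$ under $\Sigma$ does not contain $p_{j,a}$.
Hence the ratio of $\Sigma$ is at most $|\Sigma\Lambda_i(\eta)-p_{j,a}|$. With
Lemma~\ref{implant} and~\eqref{chain} we obtain
\[
\kappa(D\psi)\leq C_0C_1,\quad\|D\psi\|\leq C_0C_1/R,\quad N(\psi)\leq2C_0^2C_1/R.
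\]
We fix $R$ so large that $C_0/R\leq\min\{\delta,\frac12\}$ and that all the
maps~\eqref{psi} satisfy
\begin{equation}\label{small}
M\|D\psi\|\leq\tfrac12,\qquad\kappa(D\psi)\|D\psi\|+N(\psi)\leq\delta.
\end{equation}

A \emph{cell} of \emph{generation} $g\geq 1$ is a map $\H\to\R^n$ of the form
\[
\varphi=A^{-k_1}\sigma_{j_1}\Lambda_{j_1}\circ\psi_{j_1,a_1,k_2,j_2}\circ\dots\circ
\psi_{j_{g-1},a_{g-1},k_g,j_g}.
\]
Its \emph{depth} is $m=k_1+\dots+k_g+g-1$, and we let $r(\varphi)\leq 1$ be the
ratio of $A^{-k_1}\sigma_{j_1}$. For $g>1$ we write
$\varphi=\tilde\varphi\circ\psi$, where $\psi$ is the last factor, and call
$\tilde\varphi$ the \emph{parent} of $\varphi$. We say that $\varphi$ contains
$x$ if $x\in\varphi(\H)$.

We have $f_0^m\circ\varphi=\sigma_{j_g}\Lambda_{j_g}$, so $\varphi$ is a proper
embedding. The points of $\varphi(\H)$ visit $D$ exactly $g$ times up to
time~$m$. By the description of returning orbits, the images of the cells of
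depth $m$ partition $f_0^{-m}(D)$. This partition is locally finite, because up
to time $m$ the orbit of a compact set meets only finitely many of the sets
$X_j$ and $\sigma_j\Lambda_j(T_a)$. The cells which contain a given point form a
chain, in which each is the parent of the next. In particular, cells of the same
generation have disjoint images.

Next we attach to each cell $\varphi$, by induction on the generation, a $C^2$
embedding $\Psi_\varphi$ of $\H$ with
\begin{equation}\label{ind}
\kappa(D\Psi_\varphi)\leq K,\quad N(\Psi_\varphi)\leq\delta,\quad
\|D\Psi_\varphi\|\leq 2^{-g}r(\varphi),
\end{equation}
and a diffeomorphism $\alpha_\varphi$ of $\H$. For $g=1$ we take
$\Psi_\varphi=\varphi$. Given $\Psi_\varphi$, we apply Lemma~\ref{straighten} to
it in each $T_a^*$, $a\in\AA$. We let $\alpha_\varphi$ be the resulting map in
each $T_a^*$ and the identity elsewhere. For $\varphi=\tilde\varphi\circ\psi$ we put
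\[
\Psi_\varphi=\Psi_{\tilde\varphi}\circ\alpha_{\tilde\varphi}\circ\psi.
\]
Since $\psi(\H)\subset T_a$ for some $a$, \eqref{straight} gives
$\kappa(D\Psi_\varphi)\leq2C_0C_1=K$. The other two estimates in~\eqref{ind}
follow from~\eqref{chain}, \eqref{straight} and~\eqref{small}. This completes the
induction. Note that also $\|D\varphi\|\leq2^{-g}$ and
$\kappa(D\varphi)\leq(C_0C_1)^g$.

We now construct the conjugacy. Let $\beta_{g,m}$ be equal to
$\varphi\circ\alpha_\varphi\circ\varphi^{-1}$ on $\varphi(\H)$, for every cell
$\varphi$ of generation $g$ and depth less than $m$, and equal to the identity
elsewhere. This is a $C^1$ diffeomorphism of $\R^n$ whose dilatation is bounded
independently of~$m$. Both $\beta_{g,m}$ and its inverse move points by at most
$2^{-g}M$. Put
\[
\Phi_m^g=\beta_{1,m}\circ\dots\circ\beta_{g,m},\qquad\Phi_m=\Phi_m^m,
\]
with $\Phi_m^0$ the identity. Note that $\Phi_m^g=\Phi_m$ for $g\geq m$.

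Among the cells of generation at most $g$ and depth less than $m$ which contain
a point $x$, let $\varphi$ be the deepest, and write $x=\varphi(y)$. Applying the
factors of $\Phi_m^g$ one after the other, we find that
\begin{equation}\label{formula}
\Phi_m^g(x)=\Psi_\varphi(\alpha_\varphi(y)).
\end{equation}
If there is no such cell, then $\Phi_m^g(x)=x$. If $\varphi$ has generation
exactly $g$, then $\Phi_m^{g-1}(x)=\Psi_\varphi(y)$, and~\eqref{ind} gives
\begin{equation}\label{tail}
|\Phi_m^g(x)-\Phi_m^{g-1}(x)|\leq2^{-g}Mr(\varphi)\leq2^{-g}M.
\end{equation}
Otherwise the left side vanishes. The inverses also differ by at most $2^{-g}M$,
since $(\Phi_m^g)^{-1}=\beta_{g,m}^{-1}\circ(\Phi_m^{g-1})^{-1}$.

For fixed $g$, the sequences $(\beta_{g,m})_m$ and $(\beta_{g,m}^{-1})_m$ are
eventually constant at each point. By Lemma~\ref{compact} they converge locally
uniformly. Hence so do $(\Phi_m^g)_m$ and its sequence of inverses. As the bounds
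$2^{-g}M$ are summable and independent of $m$, both $(\Phi_m)$ and $(\Phi_m^{-1})$
converge locally uniformly. Their limits are inverse to each other, so
$\Phi=\lim\Phi_m$ is a homeomorphism of $\R^n$. We put
\[
f=\Phi\circ f_0\circ\Phi^{-1}.
\]

We claim that $f$ is uniformly quasiregular. For $p\in\N$, the iterate $f^p$ is the
locally uniform limit, as $m\to\infty$, of the locally Lipschitz maps
\[
f_{m,p}=\Phi_m\circ f_0^p\circ\Phi_{m+p}^{-1}.
\]
By Lemma~\ref{compact} it suffices to bound $\kappa(Df_{m,p})$ independently of
$m$ and $p$. Let $x$ be a point which is not on the boundary of a cell of depth
less than $m+p$; this excludes a closed null set. We describe $f_{m,p}$ near
$\Phi_{m+p}(x)$ by means of~\eqref{formula}. If no cell of depth less than $m+p$
contains $x$, then $f_{m,p}=A^p$ there. Otherwise let $\varphi$ be the deepest
such cell, and let $l$ be its depth.

If $l\geq p$, then $\varphi^*=f_0^p\circ\varphi$ is a cell of depth $l-p$. It is
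the deepest cell of depth less than $m$ containing $f_0^p(x)$. Hence
\[
f_{m,p}=\Psi_{\varphi^*}\circ\alpha_{\varphi^*}\circ(\Psi_\varphi\circ\alpha_\varphi)^{-1}
\quad\text{and}\quad\kappa(Df_{m,p})\leq K^2M^4.
\]
If $l<p$, then the orbit of $x$ does not visit $D$ at the times
$l+1,\dots,m+p-1$. Thus, for some $j$,
\[
f_{m,p}=A^{p-l}\circ\sigma_j\circ F_j\circ\Lambda_j\circ(\Psi_\varphi\circ\alpha_\varphi)^{-1}
\quad\text{and}\quad\kappa(Df_{m,p})\leq K_0C_0KM^2.
\]
This proves the claim. Since $f$ takes some values infinitely often, it is of
transcendental type.

If $x$ lies in none of the sets $A^{-k}(V_j)$, then neither $x$ nor $A(x)$ is
contained in a cell. So $\Phi$ fixes both points, and $f(x)=f_0(x)=A(x)$. This
proves~(a).

It remains to prove (b). The map $\psi=\psi_{j,a_0,0,j}$ is a contraction of $\H$,
so it has a fixed point $\eta=(\eta',t)\in T_{a_0}$. Let $k\geq0$ and
$\varphi=A^{-k}\sigma_j\Lambda_j$. For $y\in\H\setminus\{\eta\}$ we have
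$\varphi(\psi^p(y))\to\varphi(\eta)$ as $p\to\infty$, whereas
\[
f_0^{k+p}(\varphi(\psi^p(y)))=\sigma_j\Lambda_j(y)\neq\sigma_j\Lambda_j(\eta)
=f_0^{k+p}(\varphi(\eta)).
\]
Thus the iterates of $f_0$ are not equicontinuous at $\varphi(\eta)$, and
$\Phi(\varphi(\eta))\in\JJ(f)$.

To locate this point, let $C$ denote constants independent of $j$ and $k$, and put
$d_j=|A^{-1}(\xi_j)-\xi_j|/r_j$. We have $|\Lambda_j(\eta)|\leq|\eta|\leq C+t$.
The similarity $\Sigma=\sigma_j^{-1}A^{-1}\sigma_j$ has ratio at most $1$, and
$|\Sigma(0)|=d_j$. So the last assertion of Lemma~\ref{implant}(iii) yields
$e^t\leq C(1+d_j+t)$, and hence $t\leq C\log(3+d_j)$. With~\eqref{tail} we obtain
\[
|\Phi(\varphi(\eta))-A^{-k}(\xi_j)|\leq r(\varphi)\bigl(M+|\Lambda_j(\eta)|\bigr)
\leq Cr(\varphi)\log(3+d_j).
\]
As $r(\varphi)$ is $r_j$ times the ratio of $A^{-k}$, this is (b). The proof of
Theorem~\ref{thm4} is complete.

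\section{Proof of Theorem~\ref{thm2}}\label{proof2}
Let $\lambda\geq1$ be a Lipschitz constant for $u$ and $v$, and define $\theta$ by
$\cot\theta=\lambda+1$. Put $\varepsilon_j=10^{-j}$. Let $(z_j)$ be a sequence
which is dense in the union of the two graphs, or in the graph of $v$ if
$u\equiv-\infty$. Choose $p_j\in\N$ so that the first coordinates $c_j$ of the
points $z_j+p_je_1$ satisfy $c_{j+1}\geq c_j+1$.

Suppose that $z_j$ lies on the graph of $v$. By mollifying we find a smooth
function $w_j:\R\to\R$ with $|w_j'|\leq\lambda$, with bounded second derivative,
and with
\[
\varepsilon_j\leq w_j(s)-v(z_j'+se_2)\leq3\varepsilon_j\quad\text{for } s\in\R.
\]
Choose $r_j>0$ with $r_j\sup|w_j''|\leq1$ and $4(1+\lambda)r_j\leq\varepsilon_j$.
Let $V_j$ be the open $2r_j$-neighborhood of the curve
\[
\{(z_j'+p_je_1+se_2,\,w_j(s)):s\geq0\}.
\]
As $n\geq3$, this is a tube of width $r_j$ with shadow $W_j=V_j+\Gamma$. If $z_j$
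does not lie on the graph of $v$, we make the corresponding choice below the
graph of $u$, with shadow $V_j-\Gamma$. By the choice of the $c_j$, the tubes are
pairwise disjoint and locally finite.

We verify~\eqref{once} for $A=\tau$. The function $H(x)=x_n-v(x')$ is invariant
under $\tau$. For a tube above the graph of $v$ we have
$\varepsilon_j/2\leq H\leq4\varepsilon_j$ in $V_j$. Moreover,
\begin{equation}\label{height}
H(x+y)\geq H(x)+|y'|\quad\text{for } y\in\Gamma.
\end{equation}
Hence $\tau^k(W_j)$ lies above the graph of $v$ and misses all tubes of the second
kind. Let $V_i$ also be of the first kind. If $i>j$, then
$H\leq4\varepsilon_i<\varepsilon_j/2$ in $V_i$, so $V_i$ misses $\tau^k(W_j)$. If
$i\leq j$ and $k\geq1$, then the first coordinates of points of $V_i$ and of
$\tau^k(V_j)$ differ by at least $\frac12$. By~\eqref{height}, a point of
$V_i\cap\tau^k(W_j)$ would then satisfy $H\geq\frac12>4\varepsilon_i$, which is
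impossible. Shadows of tubes of the second kind are treated in the same way.

Let $f$ be the map given by Theorem~\ref{thm4}. No set $\tau^{-k}(V_j)$ meets
$\{x:u(x')\leq x_n\leq v(x')\}$, so $f=\tau$ on this set. Part (b), with $k=p_j$,
gives a point of $\JJ(f)$ within distance
\[
3\varepsilon_j+Cr_j\log(3+1/r_j)
\]
of $z_j$. This bound tends to $0$, and every point of the graphs is a limit point
of $(z_j)$. Hence the graphs lie in $\JJ(f)$. Finally, the open set
$\{x:u(x')<x_n<v(x')\}$ is invariant, and $f^k=\tau^k\to\infty$ locally uniformly
in it. So it lies in $\FF(f)$. As its boundary lies in $\JJ(f)$, its components
are components of $\FF(f)$.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm3}}\label{proof1}
For $A=\tau$, Theorem~\ref{thm1} is the case $u\equiv-\infty$, $v\equiv0$ of
Theorem~\ref{thm2}.

Let $A(x)=2x$, $\lambda=1$, $\theta=\pi/4$ and $\varepsilon_j=10^{-j}$. Let $(z_j)$
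be dense in the hyperplane $\{x_n=0\}$, with non-zero first coordinates. Choose
$p_j\in\N$ so that the first coordinates $c_j$ of the points
$\xi_j=2^{p_j}z_j+\varepsilon_je_n$ satisfy $|c_{j+1}|\geq|c_j|+4$. Choose
$r_j\leq\varepsilon_j/10$ with $r_j\log(3+|\xi_j|/r_j)\leq\varepsilon_j$. Let $V_j$
be the open $2r_j$-neighborhood of the ray $\xi_j+[0,\infty)e_2$, with shadow
$W_j=V_j+\Gamma$. These tubes are pairwise disjoint and locally finite.

Let $k\geq1$. Then $x_n>\frac85\varepsilon_j$ in $A^k(W_j)$, while
$x_n<\frac65\varepsilon_i$ in $V_i$. This gives~\eqref{once} for $i\geq j$. If
$x\in A^k(W_j)$ and $x_n<1$, then $|x_1|\geq2(|c_j|-1)-1$, which exceeds
$|c_i|+1$ for $i<j$. So~\eqref{once} holds for $i<j$ as well.

The map $f$ given by Theorem~\ref{thm4} equals $A$ on $\{x_n\leq0\}$. By part (b),
with $k=p_j$, we have $\dist(z_j,\JJ(f))=O(\varepsilon_j)$. Thus the hyperplane
lies in $\JJ(f)$, and $\{x_n<0\}$ is a Baker domain. This proves
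Theorem~\ref{thm1}.

For Theorem~\ref{thm3}(a) we apply Theorem~\ref{thm2} with
\[
v(x')=\min\{1,\dist(x',\R^{n-1}\setminus\Omega)\}\quad\text{and}\quad u=-v.
\]
The set $\{x:|x_n|<v(x')\}$ is homeomorphic to $\Omega\times\R$ and invariant under
$\tau$. Hence it is a Baker domain.

For (b) we may assume that $\Omega\subset B(0,1/4)$, since $\R^{n-1}$ is
homeomorphic to this ball. We define $u$ and $v$ as before, with $\Omega$ replaced
by $\bigcup_{k\in\Z}(\Omega+ke_1)$. The components of $\{x:|x_n|<v(x')\}$ are then
bounded Fatou components homeomorphic to $\Omega\times\R$, and $f$ translates each
of them onto the next. This proves Theorem~\ref{thm3}.

\end{document}
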